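# Maximum Independent Set in odd-hole-free graphs of bounded degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** A hole is an induced cycle of length at least four. A largest independent set can be found in polynomial time when neither the graph nor its complement has an odd hole. It is a long-standing question whether it is enough to forbid odd holes in the graph itself. We settle this question for graphs of bounded degree: for every fixed $\Delta$, Maximum Independent Set is polynomial-time solvable in odd-hole-free graphs of maximum degree at most $\Delta$. After small separations are removed, the instance reduces either to maximum-weight matching, through the three-in-a-tree theorem, or to a bounded number of nested submodular minimizations.

## 1 Introduction

A set of vertices is *independent* if its members are pairwise nonadjacent, and $\alpha(G)$ is the largest size of such a set in $G$. The Maximum Independent Set problem (MIS) asks for an independent set of size $\alpha(G)$. A *hole* is an induced cycle of length at least four, and it is *odd* if its length is odd.

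Grötschel, Lovász, and Schrijver [13] solved MIS in polynomial time in perfect graphs. By the Strong Perfect Graph Theorem [8], these are the graphs with no odd hole and no complement of an odd hole. Much is known when only the first condition is kept. Odd-hole-free graphs can be recognized in polynomial time [9], and their chromatic number is bounded in terms of their clique number [19]. The complexity of MIS in this class, however, is open. The question is raised, for instance, by Brandstädt and Mosca [6], by Conforti, Gerards, and Pashkovich [11], and by Thomassé, Trotignon, and Vušković [20]. For even-hole-free graphs a polynomial-time algorithm was recently announced [4].

The known positive results forbid further induced subgraphs. They cover odd-hole-free graphs with no dart, no co-chair, or no bull [6, 20], those with no banner [14], and graphs with no hole of length at least five [3].

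Another natural restriction is bounded degree. Abrishami, Chudnovsky, Dibek, and Vušković [2] gave a combinatorial algorithm for bounded-degree *perfect* graphs with no prism and no hole of length four. Bounded-degree odd-hole-free graphs can be far from perfect. For example, substituting the complement of $C_7$ for every vertex of a cubic bipartite expander gives such a graph with linear treewidth and linearly many disjoint imperfect induced subgraphs.

We solve the bounded-degree case with no further assumption. Let $\mathcal C_\Delta$ be the class of odd-hole-free graphs with maximum degree at most $\Delta$.

**Theorem 1.1.** *For every fixed $\Delta$, a maximum independent set of a given graph in $\mathcal C_\Delta$ can be found in polynomial time.*

The question for unbounded degree remains open, as does the version with arbitrary vertex weights; see Section 6.

### 1.1 Outline of the proof

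Throughout the paper, *path* means induced path.

**Step 1. Removing small separations.** We replace large pieces that hang on small separators by equivalent pieces of bounded size. The resulting graphs are called *unbreakable*. This step follows protrusion replacement [5] and recursive understanding, as in [15].

**Step 2. Graphs with a long net.** A long net is a triangle with three long pendant paths. If there is one, deleting a bounded set leaves three vertices that lie in no induced tree. The theorem of Chudnovsky and Seymour [10] then gives an extended strip decomposition, and MIS reduces to matching [7]. Abrishami, Chudnovsky, Dibek, and Rzążewski [1] used this scheme for bounded-degree graphs with no long claw.

**Step 3. Graphs with no long net.** In this case long paths behave as they do in a bipartite graph. An *$\ell$-signing* assigns to every path with at least $\ell$ vertices one of its two proper colorings with colors $0,1$, so that every subpath with at least $\ell$ vertices receives the restriction of that coloring. A vertex may get different colors on different paths. Steps 2 and 3 give the following.

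**Theorem 1.2.** *For every $\Delta$ there are integers $K,h,\ell$ with the following property. Given a $K$-unbreakable graph $G\in\mathcal C_\Delta$, in polynomial time we can find a set $X$ of at most $h$ vertices and either*

- *an extended strip decomposition of $G-X$ in which every component of every particle has at most $h$ vertices, or*
- *an $\ell$-signing of $G-X$.*

**Step 4. Finding ports.** A *$U$-path* is a path whose first vertex is its only vertex in $U$. Given an $\ell$-signing and $\lambda\ge\ell$, the set $U$ is *$\lambda$-uniform of color $c$* if the first vertex of every $U$-path with at least $\lambda$ vertices gets color $c$. A *$\lambda$-port* is a pair $(U_0,U_1)$ of nonempty sets, complete to each other, where $U_c$ is $\lambda$-uniform of color $c$. Our main structural result says that ports occur everywhere.

**Theorem 1.3.** *For all $\Delta,\ell$ there are $\lambda,D$ with the following property. Let $G\in\mathcal C_\Delta$ have an $\ell$-signing, and suppose some vertex is at distance exactly $D$ from a vertex $a$. Then $G$ has a $\lambda$-port whose vertices are all within distance $D$ of $a$.*

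**Step 5. Submodular minimization.** Every independent set avoids one side of each port. For ports that are far apart, the optimum is a supermodular function of the choice of sides to delete. A bounded number of rounds of such deletions leaves components of bounded size. The idea of nesting submodular minimizations comes from [2], where the variables are the vertices of even sets.

## 2 Background and definitions

Graphs are finite and simple, and we identify induced subgraphs with their vertex sets. Two disjoint sets are *complete* if all edges between them are present, and *anticomplete* if none is. Sets that are not anticomplete *touch*. For a path $R$, we write $|R|$ for its number of vertices and $R[x,y]$ for its subpath from $x$ to $y$. A path is *even* or *odd* according to its number of edges.

Let $x\notin R$ have a neighbor in $R$. The *span* of $x$ on $R$ is the length of the subpath between its first and last neighbors. We call $x$ a *cap* if its span is one. A *sector* of $x$ is a subpath between two consecutive neighbors. In an odd-hole-free graph every sector has length one or is even.

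### 2.1 A parity lemma

Colorings of paths are always proper and use colors $0,1$. We often assemble a path or a cycle from separately colored pieces. An edge is then *wrong* if its ends have the same color, and *right* otherwise; this is its *type*. In an odd-hole-free graph every hole has an even number of wrong edges.

The next lemma is a variant of the independent-set case of the lemma of Roussel and Rubio [17], with the usual inclusion–exclusion proof.

Let $R$ be a colored path and let $Y$ be a nonempty independent set of colored vertices outside $R$. For each $x\in Y$ fix a subpath $R_x$ of $R$, and count only the edges between $x$ and $R_x$. Unless stated otherwise, $R_x=R$. A *gap* for distinct $x,x'\in Y$ is a minimal subpath of $R$, possibly a single vertex, that meets a counted edge from each of them. These are the *two edges of the gap*.

**Lemma 2.1.** *Suppose that the graph is odd-hole-free and that*

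1. *for each $x\in Y$, the first counted edge from $x$ is right and the last is wrong;*
2. *the two edges of every gap have the same type.*

*Then some edge of $R$ has both ends joined to all of $Y$ by counted edges. At one of these ends, all of those edges are wrong.*

*Proof.* Let $E_x$ be the set of edges of $R_x$ with both ends adjacent to $x$. Fix a nonempty $Y'\subseteq Y$, and list the vertices of $R$ that meet a counted edge from $Y'$. By (2), all such edges at one vertex have the same type, which we call the type of the vertex.

If two consecutive listed vertices receive counted edges from a common member of $Y'$, they bound a sector, so their types differ exactly when they are adjacent. Otherwise they bound a gap, and their types agree. By (1), it follows that $|\bigcup_{x\in Y'}E_x|$ is odd.

By inclusion–exclusion, $|\bigcap_{x\in Y}E_x|\equiv 2^{|Y|}-1\pmod 2$, so the intersection is nonempty. The two ends of an edge in it have different types. ∎

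### 2.2 Algorithmic tools

An *extended strip decomposition* describes a graph as a generalized line graph and determines a family of vertex sets called *particles*. We need only the following properties. They combine the three-in-a-tree theorem [10, Section 6] with [7, Lemma 6.8] and the matching reduction of [7, Section 3]; see [16, Section 2] and [1, Section 5.2] for these formulations.

**Theorem 2.2** ([7, 10]). *Let $P_1,P_2,P_3$ be pairwise anticomplete paths in a graph $G$, and let $z_i$ be an end of $P_i$. If no induced tree contains $z_1,z_2,z_3$, then in polynomial time we can find an extended strip decomposition of $G$ such that:*

1. *every particle lies in a set $A$ that is anticomplete to some $P_i$ and whose neighborhood $N(A)$ is contained in the union of the neighborhoods of at most two vertices;*
2. *given a maximum independent set of each particle, $\alpha(G)$ can be computed in polynomial time.*

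We also use that odd holes can be detected in polynomial time [9]. Finally, a set function $f$ is *supermodular* if $f(A)+f(A')\le f(A\cup A')+f(A\cap A')$ for all $A,A'$. Such a function can be maximized in polynomial time with polynomially many evaluations [18].

## 3 Unbreakable graphs

Fix $\Delta$. All constants in this section depend only on $\Delta$.

### 3.1 Replacing pieces

A *$k$-piece* is a graph $F$ of maximum degree at most $\Delta$ with a set $X$ of $k$ labeled boundary vertices. Its *table* is the function $S\mapsto\alpha(F-X-N(S))$ on subsets of $X$. Call two $k$-pieces *equivalent* if

- they induce the same graph on the boundary,
- their tables differ by an additive constant, and
- for every $k$-piece $J$, gluing $J$ along the boundary gives a member of $\mathcal C_\Delta$ for both of them or for neither.

There are finitely many equivalence classes for each $k$. Indeed, the entries of a table differ by at most $k\Delta$. Also, $\mathcal C_\Delta$ is definable in monadic second-order logic, so the third relation has finite index [12].

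Choose a nondecreasing function $g$ such that every class of $k$-pieces has a member with at most $g(k)$ non-boundary vertices. A graph $G$ is *$K$-unbreakable* if, whenever $|X|\le K$, at most one component of $G-X$ has more than $g(|X|)$ vertices.

**Lemma 3.1.** *Fix $K$. If $\alpha$ can be computed in polynomial time for $K$-unbreakable graphs in $\mathcal C_\Delta$, then it can be computed in polynomial time for all of $\mathcal C_\Delta$.*

*Proof.* Let $G$ have $n$ vertices. If $G$ is not $K$-unbreakable, exhaustive search finds a set $X$ with $|X|\le K$ and a component $C$ of $G-X$ with $g(|X|)<|C|\le n/2$. Compute the table of $G[C\cup X]$ by at most $2^K$ recursive calls.

Among the boundedly many pieces with the same boundary and at most $g(|X|)$ other vertices, find one whose table differs by a constant and whose substitution for $G[C\cup X]$ gives a graph in $\mathcal C_\Delta$. Such a piece exists, and the last condition can be tested by [9]. The substitution decreases the number of vertices and changes $\alpha$ by the known constant. Repeat until the graph is $K$-unbreakable.

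Replacing a component of size $d$ removes at least $d/(g(K)+1)$ vertices. So the sizes $d_i\le n/2$ of the replaced components sum to at most $(g(K)+1)n$. The running time satisfies
$$T(n)\le n^{O(1)}+2^K\sum_i T(d_i).$$
Since $\sum_i d_i^\gamma\le (g(K)+1)2^{1-\gamma}n^\gamma$, we get $T(n)=O(n^\gamma)$ for a sufficiently large constant $\gamma$. ∎

### 3.2 Graphs with a long net

Put $t=g(5\Delta)+1$. A *long net* is an induced subgraph consisting of a triangle $b_1b_2b_3$ and pairwise anticomplete $t$-vertex paths $P_1,P_2,P_3$, where the only other edges join $b_i$ to an end $z_i$ of $P_i$.

**Lemma 3.2.** *If $G\in\mathcal C_\Delta$ is $5\Delta$-unbreakable and has a long net, then the first outcome of Theorem 1.2 can be found in polynomial time.*

*Proof.* Let $X=N[\{b_1,b_2,b_3\}]\setminus\{z_1,z_2,z_3\}$, so $|X|\le3\Delta$. Suppose an induced tree of $G-X$ contains $z_1,z_2,z_3$. A minimal such tree consists of three paths from one vertex to the $z_i$, at most one of them of length zero. Two of these paths have the same parity, and with an edge of the triangle they form an odd hole. So there is no such tree, and Theorem 2.2 applies to $G-X$.

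Let $A$ be a set as in that theorem, and let $X'=X\cup N(A)$. Then $|X'|\le5\Delta$. The components of $G[A]$ are components of $G-X'$, and some $P_i$ lies in another component. As $t>g(5\Delta)$, every component of $G[A]$ has at most $g(5\Delta)$ vertices. ∎

### 3.3 Graphs with no long net

**Lemma 3.3.** *There are constants $K,h,\ell$ such that every $K$-unbreakable $G\in\mathcal C_\Delta$ with no long net has a set $X$ of at most $h$ vertices for which $G-X$ has an $\ell$-signing.*

*Proof.* We take $K$ larger than the size of every set deleted below; these sizes do not depend on $K$. Put $g^*(m)=g(m(\Delta+1))$.

**Claim 3.3.1.** *Let $R_1MR_2$ and $R_1M'R_2$ be paths, where $M,M'$ are nonempty and $|R_1|,|R_2|>g^*(|M|+|M'|)$. Then the two paths have the same parity.*

*Proof of Claim.* Let $r_i$ be the end of $R_i$ next to $M$. After deleting $N[M\cup M']\setminus\{r_1,r_2\}$, the paths $R_1,R_2$ lie in one component. A shortest $r_1$–$r_2$ path in that component forms a hole with each of $M$ and $M'$. ◁

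Put $\sigma_0=t+2$, $\sigma_{i+1}=\sigma_i+g^*(\Delta\sigma_i)+1$, and $\sigma=\sigma_\Delta$.

**Claim 3.3.2.** *If $x$ has odd span on a path $R$ and no neighbor among its first $\sigma$ or last $\sigma$ vertices, then $x$ is a cap.*

*Proof of Claim.* There are fewer than $\Delta$ sectors, so for some $i<\Delta$ no sector has length in $(\sigma_i,\sigma_{i+1}]$. The sectors longer than $\sigma_{i+1}$ are even. They split the neighbors of $x$ into clusters, each spanning a subpath of length at most $\Delta\sigma_i$. Hence some cluster spans an odd subpath.

Extend this subpath by $\sigma_{i+1}$ vertices of $R$ on each side. If the cluster has span at least three, the shortcut through $x$ contradicts Claim 3.3.1. So the cluster is an edge.

Suppose there is another cluster, say a later one. Then this edge and $x$ are the triangle of a long net: two legs run along $R$, and the third starts at the last neighbor of $x$ and follows $R$ forward. Thus there is no other cluster. ◁

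Put $\rho=\sigma+g^*(2t+2)+1$.

**Claim 3.3.3.** *Two paths with the same first $\rho$ vertices and the same last $\rho$ vertices have the same parity.*

*Proof of Claim.* Take a counterexample $R,R'$ whose common initial segment is longest. Let this segment end at $d$, let $d^+$ follow $d$ on $R$, and let $x_1,x_2,\dots$ follow $d$ on $R'$. Claim 3.3.2 applies to each path and each vertex that lies only on the other.

If $d^+$ had positive even span on $R'$, shortcutting $R'$ through $d^+$ would give a counterexample with a longer common segment. So the neighbors of $d^+$ on $R'$ are $d$ and possibly $x_1$.

Let $x_j$ be the first of $x_1,x_2,\dots$ with a neighbor on $R$ after $d^+$. Follow $R'$ up to $x_j$, and then follow $R$ from the last neighbor of $x_j$. By our choice, this path has the parity of $R'$, so we may assume that it is $R'$. Claim 3.3.2 excludes $j=1$.

The path $x_1\dots x_j$ forms an even hole with the subpath of $R$ between the last neighbor of $x_1$ and the first neighbor of $x_j$. As $R$ and $R'$ differ in parity, exactly one of $x_1,x_j$ has odd span on $R$, and that vertex is a cap. If $x_j$ has positive even span, shortcut $R$ through $x_j$.

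Now $R=R_1MR_2$ and $R'=R_1M'R_2$, where $M,M'$ are disjoint and nonempty with exactly one edge between them. Up to reversal, this edge joins their first vertices. By Claim 3.3.1 one of them, say $M$, has at least $t+2$ vertices. The first vertices of $M,M'$ and the last vertex of $R_1$ then form the triangle of a long net, with legs in $R_1$, $M$, and $M'R_2$. This is a contradiction. ◁

Put $p=g^*(3\rho+3)+1$ and $\ell=2p+2\rho+3$. If $G$ has no $\ell$-vertex path, there is nothing to prove. Otherwise fix one, $A^*$, and let $X=N[A^*]$. Let $A$ consist of the first $\rho$ vertices of $A^*$, and let $a$ be the last vertex of $A$. Color every path that starts with $A$ so that its first vertex has color $0$.

Consider an $\ell$-vertex path $P_1MP_2$ in $G-X$ with $|P_1|=|P_2|=p$. Let $y_i$ be the end of $P_i$ next to $M$. After deleting $(N[M]\cup N[A])\setminus\{y_1,y_2\}$, the paths $P_1,P_2$ lie in one component. Hence $M$ lies on a hole $H$ that is anticomplete to $A$.

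Next delete $(N[M]\cup N[A-a])\setminus\{y_1,y_2,a\}$ instead. Then $P_1$ and the rest of $A^*$ lie in one component. So $A$ extends to a path whose last vertex $x$ is its only vertex with a neighbor in $H$, and $x$ has no neighbor in $M$.

Remove the middle vertex of $M$ from $H$. The vertex $x$ is not a cap on the resulting path, since there is no long net. By Claim 3.3.2 its span is even. Continuing from $x$ through its first or its last neighbor, we obtain two paths that start with $A$ and traverse the interior of $M$ in opposite directions. Since $H$ and the span are even, they induce the same coloring on this interior. Extend that coloring to $P_1MP_2$.

By Claim 3.3.3, the coloring is determined by any directed $\rho$-vertex subpath of the interior of $M$. So it does not depend on our choices. Moreover, the two $\ell$-vertex subpaths of an $(\ell+1)$-vertex path share such a subpath and therefore receive compatible colorings. These colorings extend to an $\ell$-signing. ∎

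*Proof of Theorem 1.2.* A long net has bounded size, so we can search for one exhaustively and apply Lemma 3.2. If there is none, try all sets $X$ of at most $h$ vertices. An $\ell$-signing is a solution of a linear system modulo two, with a variable for each $\ell$-vertex path and an equation for each $(\ell+1)$-vertex path. By Lemma 3.3 one of these systems is solvable. ∎

## 4 Finding ports

In this section we prove Theorem 1.3, with
$$\mu=(2\Delta+1)(\ell+1),\qquad \lambda=(\Delta^2+1)(\mu+1),\qquad i=\lambda+2\ell+10,\qquad D=2i.$$
Let $Q=v_0\dots v_D$ be a shortest path from $a=v_0$ to a vertex $z=v_D$. Its *end segments* are its first $\ell$ and its last $\ell$ vertices. Delete all vertices outside $Q$ that have a neighbor in an end segment, and call the resulting graph $F$.

A vertex is *central* if its distance from $v_i$ is at most $\ell+3$. A path of $G$ with at most $\lambda+2$ vertices that contains a central vertex lies in $F$ and is anticomplete to the end segments. Uniformity can be tested on such paths, so from now on we work in $F$.

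A *through path* is a path from $a$ to $z$. A *ray* is a path that ends at $a$ or $z$ and contains the corresponding end segment. Every path from outside the end segments to $a$ or $z$ is a ray, and a ray from a central vertex has more than $\lambda$ vertices.

Unless stated otherwise, rays and through paths are colored by the signing. Because of the end segments, $a$ and $z$ always get the same colors as on $Q$. In particular, **all through paths have the same parity**.

Let $P$ be a path starting at $a$. A vertex $x\notin P$ *escapes from $P$* if it has a neighbor in $P$ and starts a path to $z$ whose other vertices are anticomplete to $P$.

### 4.1 Paths that start with the other color

**Lemma 4.1.** *Let $PyS$ be a through path, where $y$ is central and has color $c$. Assume that*

$(*)$ *every vertex that escapes from $P$ and has odd span on $P$ is adjacent to $y$.*

*Let $R$ be a $\mu$-vertex path starting at $y$, on which the signing gives $y$ the color $1-c$. Then some $w\in R-y$ satisfies one of the following.*

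- **(a)** *$w$ has neighbors in both $P$ and $S$.*
- **(b)** *$w$ is adjacent to $y$, its first neighbor on $P$ has color $1-c$, and there is a ray $T$ from $w$ to $z$ with $T-w$ anticomplete to $P\cup\{y\}$.*

*Proof.* Color $R$ so that $y$ has color $c$, which is opposite to the signing. For an edge from $P\cup S$ to $R$, we use the color on $PyS$ at the first end and the color on $R$ at the second.

Call $w\in R-y$ a *$z$-exit* if there is a ray $T$ from $w$ to $z$ such that $T-w$ is anticomplete to $P$, and $R[y,w]\cup T$ is a path on which the signing gives $y$ the color $1-c$. We color such a $T$ by continuing the coloring of $R$. Define *$a$-exits* symmetrically.

For an initial segment $R'$ of $R$, the *outermost* vertex of $P$ is the vertex nearest to $a$ that has a neighbor in $R'$. It does not lie on $R'$. If its first edge to $R'$ is wrong, then the other end of that edge is an $a$-exit. The symmetric statements hold for $S$.

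**Case 1. There is no exit.** Let $p\in P$ and $q\in S$ be outermost for $R$. Their first edges are right. By the choice of $\mu$, some $\ell$-vertex subpath $Z$ of $R$ is anticomplete to $\{p,q\}$.

The edge from $p$ to its nearest neighbor on either side of $Z$ is wrong, since it lies on a ray to $a$ that contains $Z$. Hence $p$ has a neighbor before $Z$, and its last edge before $Z$ is wrong. The same holds for $q$.

Every gap for $p,q$ extends along $P$ and $S$ to a through path, so its edges have the same type. Lemma 2.1, applied to the part of $R$ before $Z$, gives (a).

**Case 2. There is an exit.** Let $w$ be the first exit on $R$, let $T$ be its ray, and put $R_0=R[y,w]$.

If $w$ is a $z$-exit, then it has a neighbor in $P$. Otherwise either its predecessor is an earlier exit, or $PyT$ is a through path and gives $y$ the color $c$. Moreover, the edge from $w$ to its neighbor nearest to $a$ is wrong, since it joins an initial part of $P$ and $T$ into a through path. The symmetric statements hold for an $a$-exit. We may assume that $w$ satisfies neither (a) nor (b). In particular, it is an exit of only one kind.

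**Claim 4.1.1.** *The vertex $w$ is nonadjacent to $y$, and its edge to the neighbor in $P\cup S$ nearest to $y$ is wrong.*

*Proof of Claim.* If $w$ is a $z$-exit, it is nonadjacent to $y$ because (b) fails. By $(*)$ its span on $P$ is even, and the claim follows.

Suppose $w$ is an $a$-exit, and let $x\ne w$ be the first vertex of $T$ with a neighbor in $P$. Then $x$ is nonadjacent to $y$ and escapes from $P$ through $w$ and $S$. So its span on $P$ is even. Consider the through path formed by $T[x,w]$ and outer parts of $P$ and $S$. Its edge from $w$ to $S$ is wrong, and hence so is its edge from $x$ to $P$. Therefore the edge from $x$ to its neighbor nearest to $y$ is wrong too.

If $w$ were adjacent to $y$, then $T[w,x]$ would lie on a hole through $P$ and $y$ with exactly one wrong edge. So it is not, and the hole through $T[w,x]$, $P$, $y$, and $S$ proves the claim. ◁

The rest of the proof is symmetric in $a$ and $z$, so assume that $w$ is a $z$-exit. Let $s$ be the first vertex of $S$ with a neighbor in $T$, and let $f\neq w$ be its first neighbor on $T$. The hole through $y$, $S$, $s$, $T[f,w]$, and $P$ shows that $sf$ is wrong.

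Let $q$ be the last vertex of $S$, up to and including $s$, with a neighbor in $R_0$. Then $q\notin R_0$. Let $b\ne w$ be its last neighbor on $R_0$. The hole formed by $R[b,w]$, $T[w,f]$, and $S[s,q]$ shows that $qb$ is wrong.

Let $\tau$ be the ray that follows $S$ from $q$ to $s$, and then follows $T$ from the last neighbor of $s$. It is anticomplete to $P$, and $\tau-q$ is anticomplete to $R_0-w$. It extends backward along $PyS$ to a through path, so the signing on $\tau$ gives $q$ its color from $S$. The first edge from $q$ to $R_0$ is right, as otherwise there is an earlier $z$-exit.

Let $p\in P$ be outermost for $R_0$. Its first edge is right because $R_0$ contains no $a$-exit. Its last edge is wrong because it lies on a through path containing $T$.

A gap for $p,q$ in $R_0$ that avoids $w$ extends along $P$ and $\tau$ to a through path. A gap that contains $w$ has two wrong edges. So Lemma 2.1 applies and gives (a). ∎

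### 4.2 Ears

The results of this subsection hold for every shortest through path $Q=v_0\dots v_D$. We write $Q[j,k]$ for $Q[v_j,v_k]$. The neighbors of a vertex outside $Q$ lie among three consecutive vertices of $Q$.

For $j+1<k$, an *ear from $j$ to $k$* is a path $E=e_1\dots e_m$ disjoint from $Q$ such that $e_1$ is a cap with neighbors $v_j,v_{j+1}$, the vertex $e_m$ is a cap with neighbors $v_k,v_{k+1}$, and no other vertex of $E$ has a neighbor in $Q$. The ear *covers* the edges of $Q[j+1,k]$. We color it as part of the through path $Q[0,j]\,E\,Q[k+1,D]$. Thus $e_1v_{j+1}$ and $e_mv_k$ are wrong edges.

**Lemma 4.2.** *If a cap of $Q$ has both neighbors in $Q[0,k]$ and escapes from $Q[0,k]$, then some ear covers $v_kv_{k+1}$.*

*Proof.* Follow the escaping path from the cap to the next vertex $e$ with a neighbor in $Q$. All neighbors of $e$ on $Q$ come after $v_k$. The outer attachments of this path give a through path, and its inner attachments give a hole. So the spans of its two ends have the same parity, and $e$ is a cap. ∎

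**Lemma 4.3.** *Suppose an ear covers $v_{i-1}v_i$ or $v_iv_{i+1}$. Then for some $k$ with $i\le k<i+\ell$, an ear ends at $k$ and no ear covers $v_kv_{k+1}$.*

*Proof.* A *bridge from $j$ to $k$* is a hole formed by two disjoint paths, called *lanes*, such that:

- each lane has at least two vertices and forms a through path with $Q[0,j]$ and $Q[k+1,D]$;
- the edges between the lanes join their first vertices and their last vertices;
- the first vertices are $v_{j+1}$ and a cap of $Q$, and the last vertices are $v_k$ and the last vertex of an ear ending at $k$.

Color each lane by its through path. Both edges between the lanes are then wrong.

Consider the path that starts at $z$, traverses one lane backward, and returns along the other lane, stopping before its last vertex. On the part of the second lane that it contains, its signing is opposite to the coloring of that lane. This part therefore has fewer than $\ell$ vertices. Since $Q$ is shortest, $k-j\le\ell$.

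An ear together with $Q[j+1,k]$ is a bridge. Choose a bridge $H$ with $j<i$ and with $k$ maximum. Then $i\le k<i+\ell$.

Suppose that an ear $E$ from $j'$ to $k'$, with first vertex $x$ and last vertex $x'$, covers $v_kv_{k+1}$. By maximality, $j+1\le j'<k<k'$. Let $Y$ be the path that follows $E$ backward from $x'$ to $x$ and, if $j'\ge j+2$, continues along $v_{j'},\dots,v_{j+2}$. Its last vertex is adjacent to $v_{j+1}$. Let $s$ be its first vertex with a neighbor in $H$; then $s\notin H$. The first edge from $s$ to either lane, if there is one, is right, since it lies on a through path ending with $Y[s,x']\,Q[k'+1,D]$.

Suppose $s$ has neighbors on both lanes. Its first neighbors and the initial parts of the lanes give a cycle with exactly one wrong edge. This cycle is not a hole, so these neighbors are either both first vertices or both last vertices of the lanes.

- In the former case $s=x$ and $j'=j+1$. If $e$ is the cap that starts a lane, replacing $v_{j+1}$ by $e,x$ in $Q$ gives a through path of the other parity.
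- In the latter case $s=x$ and $j'+1=k$. But then $sv_k$ is wrong.

So $s$ has neighbors on only one lane. Let $b,b'$ be the first and last of them. We claim that $sb'$ is wrong. If $b'$ is not the first vertex of its lane, this follows from the through path that traverses the other lane, returns to $b'$, and leaves through $s$. Otherwise it follows from the hole formed by this lane, $Q[k+1,k']$, and $Y[x',s]$, in which $x'v_{k'}$ is wrong.

Thus $b,b'$ are at odd distance on the lane. They are adjacent, since otherwise $s$ forms an odd hole with the other arc of $H$. Now continue this lane from $b$ along $Y[s,x']$, and extend the other lane along $Q[k+1,k']$. We obtain a bridge from $j$ to $k'>k$, a contradiction. ∎

### 4.3 One side of a port

**Lemma 4.4.** *There is a nonempty set $U$ such that all vertices of $N[U]$ are central and:*

- **(U1)** *$U$ is $\mu$-uniform;*
- **(U2)** *every path with at most $\lambda+2$ vertices that joins two nonadjacent vertices of $U$ and has no other vertex in $U$ is even;*
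- **(U3)** *some vertex complete to $U$ starts a ray whose other vertices are anticomplete to $U$.*

*Proof.* Let $M$ be the set of common neighbors of $v_{i-1}$ and $v_{i+1}$. For $y\in M$, let $Q^y$ be the shortest through path obtained from $Q$ by replacing $v_i$ with $y$.

**Case 1. For every $y\in M$, no ear of $Q^y$ covers an edge at $y$.** Take $U=M$, $P=Q[0,i-1]$, and $S=Q[i+1,D]$. The vertex $v_{i-1}$ gives (U3).

Let $y\in U$. Lemma 4.2 shows that $PyS$ satisfies $(*)$. A vertex as in Lemma 4.1(a) lies in $M$ because $Q$ is shortest. A vertex $w$ as in (b) is adjacent to $y$, and its first neighbor on $P$ is $v_{i-1}$. It is not a cap of $Q^y$, by Lemma 4.2, so $w\in M$. Thus Lemma 4.1 gives (U1).

Suppose an odd path $R$ from $y$ to $y'$ violates (U2). Color it so that $y$ has the color of $U$. Let $p\in P$ and $q\in S$ be outermost for $R$. The first edge from $p$ is right and the last is wrong. This is clear if $p=v_{i-1}$, and otherwise it follows by applying (U1) to the rays from $y$ and $y'$ through $p$. The same holds for $q$, and gaps extend to through paths. By Lemma 2.1 some edge of $R$ has both ends in $M$, a contradiction.

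**Case 2. Case 1 does not hold.** Replace $Q$ by a suitable $Q^y$ and apply Lemma 4.3. We get an ear $E=e_1\dots e_m$ from $j$ to $k$ such that $v_kv_{k+1}$ is not covered.

The *level* of a vertex is its distance from $a$. Let $B$ be the component containing $z$ of the subgraph induced by the levels at least $k+2$. Put
$$P=Q[0,k],\qquad u=v_k,\qquad U=N(u)\cap N(B).$$
Then $v_{k+1}\in U$, all vertices of $N(B)$ have level $k+1$, and $u$ gives (U3). By levels, **every vertex with neighbors in both $P$ and $B$ belongs to $U$**. For each $y\in U$ fix a through path $PyS_y$ with $S_y\subseteq B$. Let $c$ be the color of $v_{k+1}$.

**Claim 4.4.1.** *For every $y\in U$, the path $PyS_y$ satisfies $(*)$.*

*Proof of Claim.* First we show that a ray to $z$ that is anticomplete to $P$ is also anticomplete to $E$. If it touches $E-e_m$, then $e_1$ escapes from $P$, contrary to Lemma 4.2. If it touches only $e_m$, we can reach it through $e_m$ either along $P$ or along $Q[0,j]\,E$. This gives through paths of different parities.

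Now let $x$ escape from $P$ along a ray $T$, have odd span on $P$, and be nonadjacent to $y$. By Lemma 4.2 it is not a cap of $Q$. So its neighbors on $Q$ are $v_{k-1},v_k,v_{k+1}$, and $T$ gives it the color of $u$. Both $T-x$ and $S_y$ are anticomplete to $E$. Hence the first edge from $x$ or from $y$ to $E$, if there is one, lies on a through path and is right.

The vertex $y$ has no neighbor in $E-e_m$. Otherwise its first neighbor would give a hole through $e_1$ and $Q[j+1,k]$ with exactly one wrong edge.

The vertex $x$ has a neighbor in $E$. Otherwise $x$, $Q[j+1,k-1]$, $E$, and $v_{k+1}$ would form a hole with exactly one wrong edge. The first neighbor $e$ of $x$ is not $e_m$, because $e_m$ has the color of $u$. But now $Q[0,j]\,E[e_1,e]\,x\,u\,y\,S_y$ is a through path whose only wrong edge is $xu$, a contradiction. ◁

**Claim 4.4.2.** *If $y\in U$ and $s\in N(B)$ are distinct and nonadjacent, every $y$–$s$ path with interior in $B$ is even.*

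*Proof of Claim.* It suffices to find an even $y$–$s$ path with interior in levels at most $k$, since the two paths form a hole. If $s$ is adjacent to $u$, use $u$.

Otherwise follow a shortest path from $s$ to $a$ until the first vertex $x$ with a neighbor in $P\cup\{y\}$. If $x$ is adjacent to $y$, then by levels it is a common neighbor of $y$ and $s$. If not, then $x$ escapes from $P$ through $s$ and $B$, so its span is even by Claim 4.4.1. The through path along $P$, $x$, $s$, and $B$ gives $s$ the color $c$, as does one that reaches $s$ by a shortest path. Hence the path from $s$ through $x$ and along $P$ to $y$ is even. ◁

**Claim 4.4.3.** *The set $U$ satisfies (U1).*

*Proof of Claim.* Apply Lemma 4.1 to $PyS_y$. A vertex as in (a) lies in $U$. Let $w$ and $T$ be as in (b). By levels and colors, the only neighbor of $w$ on $P$ is $u$. It remains to show that $w\in N(B)$, so suppose not.

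Let $x\ne w$ be the first vertex of $T$ with a neighbor in $S_y$. Let $s$ be the last vertex of $T[w,x]$ of level at most $k+1$. Then $s\in N(B)$, the later vertices of $T[w,x]$ lie in $B$, and $s$ is nonadjacent to $y$.

Follow $T[s,x]$, and then $S_y$ from the last neighbor of $x$. This ray can be preceded either by a shortest path from $a$ to $s$, or by $P\,T[w,s]$. Comparing the two through paths shows that $T[w,s]$ is even.

The hole formed by $y$, $T[w,x]$, and an initial part of $S_y$ therefore contains an odd $s$–$y$ path with interior in $B$. This contradicts Claim 4.4.2. ◁

**Claim 4.4.4.** *The set $U$ satisfies (U2).*

*Proof of Claim.* Suppose an odd path $R$ from $y$ to $y'$ violates (U2). Color it so that $y$ has color $c$, and let $R^\circ$ be its interior. Let $p\in P$ be outermost for $R$. As in Case 1, its first edge is right and its last is wrong. Since $R\cup\{u\}$ is not a hole, $p$ has a neighbor in $R^\circ$. Let $e$ be the first one. No neighbor of $p$ in $R^\circ$ has a neighbor in $B$.

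By Claim 4.4.2, $y$ and $y'$ are joined through $B$ by an even path, so $B$ touches $R^\circ$. Let $\tau$ be a shortest path in $B$ between $z$ and a vertex $q$ with a neighbor in $R^\circ$. Every gap for $p,q$ inside $R^\circ$ extends to a through path, so its edges have the same type.

Let $b$ be the last neighbor of $q$ in $R^\circ$ before $e$, if there is one. Otherwise let $b$ be the first neighbor of $q$ in $R^\circ$. We show that $qb$ is right.

In the former case $e$ is not the second vertex of $R$. So $pe$ is right, and hence so is $qb$.

In the latter case suppose $qb$ is wrong. By (U1), $R[y,b]\cup\tau$ is not a path, so $y$ has a neighbor in $\tau$. Let $s$ be the last vertex of $R[y,b]$ outside $B$. It lies in $N(B)$ and comes after $e$, so it is nonadjacent to $y$. The signing on $R[s,b]\cup\tau$ gives $s$ the color $c$, since this ray extends to a through path by a shortest path from $a$. As $qb$ is wrong, $R[y,s]$ is odd. By Claim 4.4.2, the hole formed by $R[y,b]$ and a subpath of $\tau$ is odd, a contradiction.

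Working from $y'$ in the same way gives a later neighbor $b'$ for which $qb'$ is wrong. Apply Lemma 2.1 to $\{p,q\}$ with $R_q=R[b,b']$. A gap containing $y$ has two right edges, a gap containing $y'$ has two wrong edges, and all other gaps were considered above. We obtain a common neighbor of $p$ and $q$ in $R^\circ$, a contradiction. ◁

This completes the proof of the lemma. ∎

### 4.4 The other side

Let $U$ be given by Lemma 4.4, and let $c$ be its color. Let $L$ be the set of vertices that are complete to $U$ and start a ray whose other vertices are anticomplete to $U$. By (U3), $L$ is nonempty and $|U|\le\Delta$. The next lemma shows that $U$ and $L$ form a $\lambda$-port, and so completes the proof of Theorem 1.3.

**Lemma 4.5.** *The set $L$ is $\lambda$-uniform of color $1-c$.*

*Proof.* Let $y\in L$, and let $P$ be a ray witnessing this. Prefixing a vertex of $U$ to $P$ shows that $P$ gives $y$ the color $1-c$.

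Suppose the signing gives $y$ the color $c$ on a $\lambda$-vertex $L$-path $R$. Then $R$ avoids $U$: only its second vertex could lie in $U$, and that would contradict (U1). Color $R$ opposite to the signing, so that $y$ has color $1-c$.

Call a vertex $r\in R\cap N(U)$ *critical* if $R[y,r]$ extends to a path $R[y,r]\cup T$ on which the signing gives $y$ the color $c$, where $T$ starts at $r$, and $T-r$ has at least $\mu$ vertices and is anticomplete to $U$. At most $\Delta^2$ vertices of $R$ lie in $N(U)$, so a critical vertex exists by the choice of $\lambda$. Let $r$ be the first one, with path $T$, and put $R_0=R[y,r]$.

For every $m\in U$, the first edge from $m$ to $R_0$ is $my$, which is right. The last edge is wrong by (U1). In particular, $r\neq y$.

Let $q$ be the last vertex of $P-y$ with a neighbor in $R_0-r$, and let $\tau$ be the part of $P$ from $q$ onward. A gap for $m\in U$ and $q$ inside $R_0-r$ extends along $\tau$ to a $U$-path, so its edges have the same type. Let $b,b'$ be the first and last neighbors of $q$ in $R_0-r$. The edge $qb$ is right, since otherwise the last vertex of $R[y,b]\cap N(U)$ would be critical.

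**Claim 4.5.1.** *Either $qb'$ is wrong, or $b'$ is the predecessor of $r$ and $qr$ is a wrong edge.*

*Proof of Claim.* Suppose $qb'$ is right. Then $\tau$ touches $T$, as otherwise the signing on the path $\tau\cup R[b',r]\cup T$ would make $qb'$ wrong. So $r$ starts a ray whose other vertices are anticomplete to $U$. Since $r\notin L$, some $m'\in U$ is nonadjacent to $r$.

As $qb$ is right, the last edge from each vertex of $U$ to $R[y,b]$ is right. Hence $m'$ has a neighbor strictly between $b$ and $r$. In particular, $b$ is nonadjacent to $r$.

Let $Z$ be a shortest $q$–$r$ path in $\tau\cup T$. Take $m\in U$ adjacent to $r$, and let $e$ be its last neighbor in $R[y,b]$. Then $m$, $R[e,b]$, and $Z$ form a hole in which $me$ and $bq$ are right and $rm$ is wrong. So the parity of $Z$ disagrees with the colors of $q$ and $r$.

It follows that the induced cycle formed by $R[b',r]$ and $Z$ is odd. It must be a triangle, which is the second outcome. ◁

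Put $R_q=R_0-r$ in the first outcome of the claim, and $R_q=R_0$ in the second. For every nonempty independent $Y\subseteq U$, Lemma 2.1 applies to $R_0$ and $Y\cup\{q\}$. Indeed, gaps for two vertices of $Y$ are covered by (U2). A gap for $q$ and a vertex of $Y$ either avoids $r$ or has two wrong edges.

For $m\in U$, let $W_m$ be the set of vertices of $R_0$ that have color $c$ and are adjacent to both $m$ and $q$. We have shown that
$$\bigcap_{m\in Y}W_m\ne\emptyset\quad\text{for every nonempty independent }Y\subseteq U.$$

If $m,m'\in U$ are adjacent, then $W_m$ and $W_{m'}$ are comparable by inclusion. Otherwise, for $w\in W_m\setminus W_{m'}$ and $w'\in W_{m'}\setminus W_m$, the cycle $m\,w\,q\,w'\,m'$ is a hole of length five. So choosing one $m$ for each inclusion-minimal set $W_m$ gives an independent set. Consequently some vertex $w$ lies in every $W_m$.

The vertex $w$ differs from $y$, is complete to $U$, and has a neighbor in $\tau$. Thus $w\in L$, contrary to $R$ being an $L$-path. ∎

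## 5 Proof of the main theorem

We first solve the problem in graphs with a signing. Note that a signing restricts to every induced subgraph.

**Lemma 5.1.** *Fix $\Delta$ and $\ell$. Given $G\in\mathcal C_\Delta$ with an $\ell$-signing, $\alpha(G)$ can be computed in polynomial time.*

*Proof.* Take $\lambda,D$ from Theorem 1.3. Let $b=(\Delta+1)^D$, an upper bound on the size of a ball of radius $D$. Greedily partition $V(G)$ into a bounded number of classes, so that distinct vertices in one class are at distance more than $2D+\lambda$. The algorithm works in rounds, and each class is assigned $b$ rounds.

Consider a round, with current induced subgraph $G'$. Let $S$ consist of those vertices of the assigned class that lie in components of $G'$ with more than $b$ vertices. By Theorem 1.3, for each $s\in S$ there is a $\lambda$-port $(U_0^s,U_1^s)$ of $G'$ within distance $D$ of $s$. We find it by exhaustive search, since uniformity can be tested on $\lambda$-vertex paths. For $A\subseteq S$ define
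$$G'_A=G'-\bigcup_{s\in A}U_0^s-\bigcup_{s\in S\setminus A}U_1^s,\qquad f(A)=\alpha(G'_A).$$
Every independent set avoids one side of each port, so $\alpha(G')=\max_A f(A)$.

**Claim 5.1.1.** *The function $f$ is supermodular.*

*Proof of Claim.* Let $I,J$ be maximum independent sets of $G'_A,G'_{A'}$, and let $H$ be the bipartite graph induced by $I\triangle J$. For $s\in A\triangle A'$ and $c\in\{0,1\}$, give mark $c$ to the vertices of $H$ in $U_c^s$. No vertex of these ports lies in $I\cap J$.

We show that the marks extend to a proper 2-coloring of $H$. Otherwise take a shortest path in $H$ between marked vertices whose parity disagrees with their marks. Its interior is unmarked.

Suppose its ends belong to the same port. In that port the vertices with one mark lie in $I$ and those with the other lie in $J$, so the parity agrees with the marks. Suppose instead that its ends belong to different ports. Then the path has at least $\lambda$ vertices. By uniformity the signing gives each end its mark, so again the parity agrees. Both cases are contradictions.

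Let $H_0,H_1$ be the color classes of the extension. Then $(I\cap J)\cup H_1$ is independent in $G'_{A\cup A'}$, and $(I\cap J)\cup H_0$ is independent in $G'_{A\cap A'}$. Their sizes sum to $|I|+|J|$. ◁

We maximize $f$ using [18], and evaluate $f(A)$ by running the remaining rounds on $G'_A$. Each round makes polynomially many calls, and the number of rounds is bounded.

After the last round every component has at most $b$ vertices. Indeed, a vertex $s$ of a larger component belonged to $S$ in all $b$ rounds of its class. Each of these rounds deleted a new vertex from the ball of radius $D$ around $s$ in $G$. This is impossible, since $s$ itself survives. So the final instances can be solved by brute force on their components. ∎

*Proof of Theorem 1.1.* The class $\mathcal C_\Delta$ is closed under vertex deletion, so it suffices to compute $\alpha$; a maximum independent set is then found by deleting vertices whose removal does not decrease $\alpha$.

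Take $K$ from Theorem 1.2. By Lemma 3.1 we may assume that $G$ is $K$-unbreakable. Apply Theorem 1.2 to obtain $X$. For each of the at most $2^h$ independent sets $I_X\subseteq X$, we compute $\alpha(G-X-N(I_X))$.

In the first outcome, delete $N(I_X)$ from the extended strip decomposition. What remains is an extended strip decomposition of the smaller graph. Solve each particle by brute force on its components, and combine the results by the matching reduction of Theorem 2.2. In the second outcome, apply Lemma 5.1.

The largest value of $|I_X|+\alpha(G-X-N(I_X))$ is $\alpha(G)$. ∎

## 6 Conclusion and open problems

We have shown that forbidding odd holes makes MIS tractable at every fixed maximum degree. The main remaining question is whether the degree bound can be removed. A smaller step would be to make the exponent of the running time independent of $\Delta$.

Only Lemma 3.1 uses that the vertices are unweighted. It needs finitely many tables up to an additive constant, and this remains true for positive integer weights bounded by a constant. So Theorem 1.1 extends to such weights, but our proof does not cover arbitrary weights.

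Finally, one may forbid only the odd holes longer than a fixed threshold. Section 4 relies on the absence of short odd holes as well, and we do not know whether MIS is polynomial-time solvable in bounded-degree graphs with no long odd hole.

## References

1. T. Abrishami, M. Chudnovsky, C. Dibek, P. Rzążewski. Polynomial-time algorithm for Maximum Independent Set in bounded-degree graphs with no long induced claws. SODA 2022.
2. T. Abrishami, M. Chudnovsky, C. Dibek, K. Vušković. Submodular functions and perfect graphs. arXiv:2110.00108.
3. T. Abrishami, M. Chudnovsky, M. Pilipczuk, P. Rzążewski, S. Thomassé. Induced subgraphs of bounded treewidth and the container method. SODA 2021.
4. Maximum Independent Set in even-hole-free graphs in polynomial time. Preprint, arXiv:2612.42143.
5. H. L. Bodlaender, F. V. Fomin, D. Lokshtanov, E. Penninkx, S. Saurabh, D. M. Thilikos. (Meta) Kernelization. *J. ACM* 63, 2016.
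6. A. Brandstädt, R. Mosca. Maximum weight independent sets in odd-hole-free graphs without dart or without bull. arXiv:1209.2512.
7. M. Chudnovsky, M. Pilipczuk, M. Pilipczuk, S. Thomassé. Quasi-polynomial time approximation schemes for the Maximum Weight Independent Set Problem in $H$-free graphs. SODA 2020; arXiv:1907.04585.
8. M. Chudnovsky, N. Robertson, P. Seymour, R. Thomas. The strong perfect graph theorem. *Ann. of Math.* 164, 2006.
9. M. Chudnovsky, A. Scott, P. Seymour, S. Spirkl. Detecting an odd hole. *J. ACM* 67, 2020.
10. M. Chudnovsky, P. Seymour. The three-in-a-tree problem. *Combinatorica* 30, 2010.
11. M. Conforti, B. Gerards, K. Pashkovich. Stable sets and graphs with no even holes. arXiv:1306.5594.
12. B. Courcelle. The monadic second-order logic of graphs. I. Recognizable sets of finite graphs. *Inform. and Comput.* 85, 1990.
13. M. Grötschel, L. Lovász, A. Schrijver. Polynomial algorithms for perfect graphs. *Ann. Discrete Math.* 21, 1984.
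14. C. T. Hoàng. On the structure of (banner, odd hole)-free graphs. arXiv:1510.02324.
15. D. Lokshtanov, M. S. Ramanujan, S. Saurabh, M. Zehavi. Reducing CMSO model checking to highly connected graphs. ICALP 2018.
16. K. Majewski, T. Masařík, J. Novotná, K. Okrasa, M. Pilipczuk, P. Rzążewski, M. Sokołowski. Max Weight Independent Set in graphs with no long claws: An analog of the Gyárfás' path argument. arXiv:2203.04836.
17. F. Roussel, P. Rubio. About skew partitions in minimal imperfect graphs. *J. Combin. Theory Ser. B* 83, 2001.
18. A. Schrijver. A combinatorial algorithm minimizing submodular functions in strongly polynomial time. *J. Combin. Theory Ser. B* 80, 2000.
19. A. Scott, P. Seymour. Induced subgraphs of graphs with large chromatic number. I. Odd holes. *J. Combin. Theory Ser. B* 121, 2016.
20. S. Thomassé, N. Trotignon, K. Vušković. Parameterized algorithm for weighted independent set problem in bull-free graphs. arXiv:1310.6205.
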